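\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mdframed,url}

\renewcommand{\thesubsection}{\thesection\Alph{subsection}}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{paran}[thm]{}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\EuEx}{\mathrm{EuEx}}
\newcommand{\EuGen}{\mathrm{EuGen}}
\newcommand{\CMEx}{\mathrm{CMEx}}
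\newcommand{\CMGen}{\mathrm{CMGen}}
\newcommand{\RouEx}{\mathrm{RouEx}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\title{A short proof of Thiel's theorem on generic\\ Calogero--Moser families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thiel determined the generic Calogero--Moser families of the complex reflection groups $G_4$, $G_5$, $G_6$, $G_8$, $G_{10}$, $G_{23}$, $G_{24}$, $G_{25}$ and $G_{26}$, and deduced that Martino's generic parameter conjecture holds for all of them but $G_{25}$. We give a proof in which the Calogero--Moser side is done by hand. It rests on one criterion: two characters with the same Euler value lie in the same family as soon as a certain character sum is non-zero. In rank two this sum is visibly positive, so the generic Calogero--Moser families of every group of rank two are its generic Euler families. A second argument, valid for all groups, replaces the comparison of lists of hyperplanes. The generic Rouquier families are quoted from Chlouveraki, as in the original proof.
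\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a complex reflection group. Gordon \cite{Gor03} showed that the blocks of the restricted rational Cherednik algebra of $W$ partition the irreducible characters of $W$ into the \emph{Calogero--Moser families}. The Hecke algebra of $W$ gives a second partition, into the \emph{Rouquier families}, which were classified by Chlouveraki \cite{Chl09}. Following Gordon--Martino \cite{GM09}, Martino \cite{Mar10} conjectured that the first partition is always coarser than the second and that the two agree for generic parameters. Thiel \cite{Thi14} settled the generic statement for the nine groups
\begin{equation}\label{nine}
G_4,\ G_5,\ G_6,\ G_8,\ G_{10},\ G_{23}=H_3,\ G_{24},\ G_{25},\ G_{26},
\end{equation}
and found that it fails for $G_{25}$.

The central Euler element gives an upper bound for the Calogero--Moser families, and the difficulty is to prove that the resulting \emph{Euler families} do not split. In \cite{Thi14} this is done by excluding singleton families. The argument uses the Etingof--Ginzburg bound on the dimensions of simple modules \cite{EG02}, Bellamy's formula for their Poincar\'e series \cite{Bel09}, and a computer test on the fake degrees of the characters. The assertions about exceptional parameters are then obtained by listing more than six hundred hyperplanes. Later work of Thiel \cite{Thi15} and Bonnaf\'e--Thiel \cite{BT23} reaches more groups by computing Verma modules or generators of the center by machine.

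We link characters directly instead. Theorem \ref{linkage} says that two characters $\lambda,\mu$ in one Euler family lie in one Calogero--Moser family whenever
\[
\sum_{w\in W}\tr_V(w^m)\,\lambda(w)\overline{\mu(w)}\neq 0
\]
for some $m\geq 1$. Its proof is an Euler characteristic computation in a Koszul complex. All groups of rank two then follow from a single inequality, including $G_{17}$, $G_{18}$, $G_{19}$ and $G_{21}$, which are not covered by \cite{Thi15,BT23}. The four groups of rank three take a few lines each, and $G_{25}$ is the case $m=1$. The lists of hyperplanes are replaced by Proposition \ref{essential}, which is deduced from the Knizhnik--Zamolodchikov functor. No fake degree and no hyperplane has to be computed. The only machine-computed input is Chlouveraki's classification of the generic Rouquier families, from which our proof needs one number for each group.

The two differentials we use, and the formula for their anticommutator, go back to Dunkl--Opdam \cite{DO03}. They are the two halves of Ciubotaru's Dirac operator, which he applied to Calogero--Moser families in \cite{Ciu16,Ciu15}. Lemma \ref{ext} is a form of the Casselman--Osborne principle, developed for these algebras by Huang--Wong \cite{HW15}. The case $m=1$ of our criterion is the analogue at $t=0$ of the description of singular vectors of degree one by Etingof--Stoica \cite{ES09}. For dihedral groups it was known that the Euler element determines the families; see \cite{Bon17}. We have not found the criterion for general $m$, or its consequence in rank two, in the literature.

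\section{Theoretical basics}

We first fix notation and state the results we quote. The two arguments on which the paper rests are in \S\ref{sec:linkage} and \S\ref{sec:essential}.

\subsection{Reflection groups}

\begin{paran}
Let $W\subset\mathrm{GL}(V)$ be a finite irreducible complex reflection group. We denote a representation and its character by the same letter. The letters $\lambda,\mu$ stand for irreducible characters, and sums over $s$ run over the reflections of $W$. We put $\eps_s=\det(s)$ and write $P_s=(1-s)/(1-\eps_s)$ for the projection of $V$ onto the root line of $s$. The pointwise stabilizer $W_H$ of a reflection hyperplane $H$ is cyclic, and its order $e_\Omega$ depends only on the orbit $\Omega$ of $H$.

The \emph{profile} of $\lambda$ lists, for each orbit $\Omega$ and $H\in\Omega$, the multiplicities $m_{\Omega,j}(\lambda)$ of $\det^j$ in $\lambda|_{W_H}$, where $j\in\Z/e_\Omega$. The linear characters of $W$ restrict to the groups $W_H$ independently for the different orbits \cite[Chapter 9]{LT09}. So twisting by them performs arbitrary cyclic shifts on the parts of the profile.
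\end{paran}

\subsection{Rational Cherednik algebras}

\begin{paran}
We use the conventions of \cite{Thi14}. A \emph{parameter} is a family $k=(k_{\Omega,j})$ of complex numbers with $j\in\Z/e_\Omega$, and $k^\sharp$ is defined by $k^\sharp_{\Omega,j}=k_{\Omega,-j}$. For a reflection $s$ with hyperplane in $\Omega$ put
\[
c_k(s)=\sum_j\eps_s^j(k_{\Omega,j+1}-k_{\Omega,j})=(1-\eps_s)\sum_j\eps_s^{j-1}k_{\Omega,j}.
\]
By Fourier inversion every class function on the set of reflections is of the form $c_k$. For $t\in\C$ the algebra $\rH_{t,k}$ is generated by $\rS(V)\rtimes W$ and $\rS(V^*)\rtimes W$, subject to
\[
[x,y]=t\langle x,y\rangle+\sum_s c_k(s)\langle P_sx,y\rangle\,s\qquad(x\in V,\ y\in V^*).
\]
As a vector space it is $\rS(V)\otimes\C W\otimes\rS(V^*)$ by the PBW theorem \cite{EG02}. Letting $V^*$ act on $\lambda$ by zero, we form the \emph{standard module}
\[
\Delta_{t,k}(\lambda)=\rH_{t,k}\otimes_{\rS(V^*)\rtimes W}\lambda=\rS(V)\otimes\lambda .
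\]
Algebra and module are graded, with $V$, $W$, $V^*$ in degrees $1$, $0$, $-1$.
\end{paran}

\begin{paran}
Let $(x_i)$ and $(y_i)$ be dual bases of $V$ and $V^*$, and put
\[
z_k=\sum_s\frac{c_k(s)}{1-\eps_s}\,s,\qquad \eu_k=\sum_i x_iy_i-z_k,\qquad a_\lambda(k)=\frac{\lambda(z_k)}{\lambda(1)}.
\]
The \emph{Euler element} $\eu_k$ commutes with $W$ and satisfies $[\eu_k,x]=-tx$ and $[\eu_k,y]=ty$ (see \cite[\S3.1]{GGOR03}). Hence it acts on the part of degree $m$ of $\Delta_{t,k}(\lambda)$ by $-tm-a_\lambda(k)$. On a copy of $\mu$ killed by $V^*$ it acts by $-a_\mu(k)$. If $\Delta_{t,k}(\lambda)$ contains such a copy in degree $m$, we therefore have
\begin{equation}\label{singular}
tm=a_\mu(k)-a_\lambda(k).
\end{equation}
\end{paran}

\subsection{Calogero--Moser families and Euler families}

\begin{paran}
Let $t=0$. The simple modules $\mathrm{L}_k(\lambda)$ of the restricted algebra are the simple graded quotients of the $\Delta_{0,k}(\lambda)$. Two characters $\lambda,\mu$ lie in the same \emph{Calogero--Moser $k$-family} if and only if the center of $\rH_{0,k}$ acts on $\mathrm{L}_k(\lambda)$ and $\mathrm{L}_k(\mu)$ by the same character (\cite[\S5]{Gor03}, \cite[\S9.2]{BR17}). We write $\CM_k$ for this partition. On a dense open set of parameters it is constant, equal to the partition into \emph{generic} families. Let $\CMGen$ be the set of all $k$ for which $\CM_k$ is the generic partition, and let $\CMEx$ be its complement.
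\end{paran}

\begin{lemma}\label{ext}
If $\lambda$ and $\mu$ lie in different Calogero--Moser $k$-families, then
\[
\Ext^j_{\rH_{0,k}}(\Delta_{0,k}(\mu),\Delta_{0,k}(\lambda))=0\quad\text{for all }j\geq0 .
\]
\end{lemma}

\begin{proof}
Central elements of non-zero degree act nilpotently, hence by zero, on each $\mathrm{L}_k(\lambda)$. So some central $z$ of degree zero acts on $\mathrm{L}_k(\lambda)$ and $\mathrm{L}_k(\mu)$ by different scalars. A standard module is generated by its part of degree zero, which is an irreducible $W$-module. Thus $z$ acts by the same two scalars on the standard modules, and their difference annihilates $\Ext^j$.
\end{proof}

\begin{paran}\label{euler}
The fibers of $\lambda\mapsto a_\lambda(k)$ are the \emph{Euler $k$-families}; they form a partition $\Eu_k$. Since $\eu_k$ is central for $t=0$, each of them is a union of Calogero--Moser $k$-families. The \emph{generic Euler families} are the classes of characters with the same linear form $a_\lambda$. Thus $\lambda$ and $\mu$ lie in one of them if and only if
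\begin{equation}\label{generic}
\lambda(s)/\lambda(1)=\mu(s)/\mu(1)\quad\text{for every reflection }s,
\end{equation}
that is, if and only if their profiles are proportional. Let $\EuEx$ be the union of the hyperplanes $a_\lambda=a_\mu$ for distinct forms $a_\lambda,a_\mu$. On its complement $\EuGen$ the Euler families are the generic ones.

Substituting $s^{-1}$ for $s$ in the definition of $z_{k^\sharp}$ gives $a_\lambda(k^\sharp)=a_{\det^2\otimes\bar\lambda}(k)$. So $\sharp$ permutes the forms $a_\lambda$, and $\EuEx$ is $\sharp$-stable.
\end{paran}

\subsection{Martino's conjecture}

\begin{paran}\label{hecke}
Let $K$ be the character field of $W$, let $\Z_K$ be its ring of integers, and let $\nu$ be the number of roots of unity in $K$. The generic Hecke algebra $\sH$ is the quotient of the group algebra of the braid group over $\Z_K[\bq_{\Omega,j}^{\pm1}]$ by the relations
\[
\prod_j\bigl(\sigma_H-\zeta_{e_\Omega}^j\bq_{\Omega,j}^\nu\bigr)=0\qquad(H\in\Omega),
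\]
where $\sigma_H$ is a generator of the monodromy around $H$ and $\zeta_e=\exp(2\pi\sqrt{-1}/e)$. As in \cite{Thi14}, we take $\sH$ to be free of rank $|W|$ and to carry its canonical symmetrizing form. (For proofs of both properties, and their history, see \cite{CCPP26}.) Over the field of fractions $\sH$ is split semisimple, with simple modules indexed by the irreducible characters of $W$. A specialization of $\sH$ to $\C$ is not semisimple if it annihilates a Schur element \cite[\S7.4]{GP00}.

The \emph{Rouquier $k$-families} are given by the blocks of the specialization $\bq_{\Omega,j}\mapsto\bq^{k_{\Omega,j}}$ over the ring $\Z_K[\bq^\C]$ with all $1-\bq^r$, $r\neq0$, inverted. An \emph{essential hyperplane} has the form $\sum n_{\Omega,j}k_{\Omega,j}=0$, where some Schur element is divisible by $\Psi(\prod\bq_{\Omega,j}^{n_{\Omega,j}})$ for a $K$-cyclotomic polynomial $\Psi$ with $\Psi(1)$ not a unit. Let $\RouEx$ be the union of these hyperplanes. Outside $\RouEx$ the Rouquier families do not depend on $k$ and are called \emph{generic} (\cite[Chapter 4]{Chl09}; see \cite[\S2D]{Thi14} for complex parameters).

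Martino's \emph{special parameter conjecture} at $k$ says that the Calogero--Moser $k$-families are unions of Rouquier $k^\sharp$-families. His \emph{generic parameter conjecture} says that the generic Calogero--Moser families are the generic Rouquier families.
\end{paran}

The next fact is well known; see \cite[\S2G]{Thi15}, where the argument is attributed to Bonnaf\'e--Rouquier.

\begin{lemma}\label{twist}
Every generic Rouquier family is contained in a generic Euler family.
\end{lemma}

\begin{proof}
The full twist is central in the braid group. By \cite[\S4]{BM97} it acts on the simple module indexed by $\lambda$ as $\prod\bq_{\Omega,j}^{\nu e_\Omega|\Omega|m_{\Omega,j}(\lambda)/\lambda(1)}$. The difference of two distinct powers of $\bq$ is a unit in the ring defining the Rouquier families. So the projections onto the eigenspaces of the specialized full twist are central idempotents defined over that ring. For $k$ outside finitely many hyperplanes they separate any two characters whose profiles are not proportional.
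\end{proof}

\begin{paran}\label{data}
From Chlouveraki's classification \cite{Chl09,ChlGAP} we take the numbers of generic Rouquier families:
\[
\begin{array}{c|ccccccccc}
W&G_4&G_5&G_6&G_8&G_{10}&G_{23}&G_{24}&G_{25}&G_{26}\\\hline
\text{families}&7&19&11&15&37&7&7&23&43
\end{array}
\]
\end{paran}

\subsection{A linkage criterion}\label{sec:linkage}

For an integer $m\geq1$ and a root of unity $\zeta$ put
\[
T_m(\lambda,\mu)=\frac1{|W|}\sum_{w\in W}\tr_V(w^m)\,\lambda(w)\overline{\mu(w)},\qquad
N_\zeta(\lambda,\mu)=\sum_{w\in W}\dim\Ker(w-\zeta)\,\lambda(w)\overline{\mu(w)} .
\]

\begin{thm}\label{linkage}
Let $\lambda$ and $\mu$ lie in the same Euler $k$-family. If some $T_m(\lambda,\mu)$ or some $N_\zeta(\lambda,\mu)$ is non-zero, then they lie in the same Calogero--Moser $k$-family.
\end{thm}

\begin{proof}
Suppose that they do not. Since $|W|\,T_m=\sum_\zeta\zeta^mN_\zeta$, it suffices by Vandermonde's determinant to show that $T_m(\lambda,\mu)=0$ for all $m\geq1$.

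Write $\mathsf e(x)$ for exterior multiplication and $\iota(y)$ for contraction on $\bigwedge V$. On $\Delta_{0,k}(\lambda)\otimes\bigwedge V$ consider the $W$-equivariant differentials
\[
d=\sum_i y_i\otimes\mathsf e(x_i),\qquad \partial=\sum_i x_i\otimes\iota(y_i).
\]
The operator $\sum_l\mathsf e(P_sx_l)\iota(y_l)$ is the derivation of $\bigwedge V$ extending $P_s$. In a basis of eigenvectors of $s$ one sees that it equals $(1-s)/(1-\eps_s)$. Hence
\begin{align*}
d\partial+\partial d&=\sum_i x_iy_i\otimes1-\sum_{i,l}[x_l,y_i]\otimes\mathsf e(x_i)\iota(y_l)\\
&=\sum_i x_iy_i\otimes1-\sum_s\frac{c_k(s)}{1-\eps_s}\,s\otimes(1-s)
\;=\;\eu_k\otimes1+\sum_s\frac{c_k(s)}{1-\eps_s}\,s\otimes s .
\end{align*}
On the $\mu$-isotypic component this is the scalar $a_\mu(k)-a_\lambda(k)=0$. Both differentials preserve the total degree. So for fixed $m\geq1$ they act, and anticommute, on the finite-dimensional spaces
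\[
C^j=\Hom_W\bigl(\mu,\ \rS^{m-j}V\otimes\lambda\otimes\textstyle\bigwedge^jV\bigr).
\]

Both are exact. For $\partial$ this is the exactness of the Koszul complex in positive degree. For $d$, induce the Koszul resolution $\rS(V^*)\otimes\bigwedge^\bullet V^*\otimes\mu$ of $\mu$ from $\rS(V^*)\rtimes W$ to $\rH_{0,k}$. By the PBW theorem this gives a projective resolution of $\Delta_{0,k}(\mu)$. Applying $\Hom(-,\Delta_{0,k}(\lambda))$ yields the complex $\Hom_W(\mu,\Delta_{0,k}(\lambda)\otimes\bigwedge^\bullet V)$ with differential $d$. It is exact by Lemma \ref{ext}, and $(C^\bullet,d)$ is a direct summand of it.

Let $K^j$ be the kernel of $\partial$ on $C^j$. As $d$ anticommutes with $\partial$, the exact sequences
\[
0\longrightarrow K^j\longrightarrow C^j\overset{\partial}{\longrightarrow}K^{j-1}\longrightarrow0
\]
form a short exact sequence of complexes for $d$, up to a sign on the last one. The middle complex is exact, so $H^{j-1}(K^\bullet)\cong H^{j+1}(K^\bullet)$ for all $j\in\Z$. Being bounded, $K^\bullet$ is exact. Newton's identity
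\[
\tr_V(w^m)=\sum_j(-1)^{j-1}j\,\tr_{\rS^{m-j}V}(w)\,\tr_{\bigwedge^jV}(w)
\]
and the equality $\dim C^j=\dim K^j+\dim K^{j-1}$ now give
\[
T_m(\lambda,\mu)=\sum_j(-1)^{j-1}j\dim C^j=\sum_j(-1)^j\dim K^j=0.\qedhere
\]
\end{proof}

\begin{cor}\label{regular}
Let $W$ be one of $G_{23},\dots,G_{26}$, and let $p^a$ be a prime power dividing the largest invariant degree of $W$ and no other. Two characters of degrees prime to $p$ that lie in the same Euler $k$-family lie in the same Calogero--Moser $k$-family.
\end{cor}

\begin{proof}
For these groups every divisor of the largest invariant degree is a regular number \cite[Chapter 11 and Appendix D]{LT09}. Let $\zeta=\zeta_{p^a}$. By Springer \cite[3.4 and 4.2]{Spr74}, the elements with eigenvalue $\zeta$ form a single conjugacy class, they have order $p^a$, and the eigenvalue is simple. For $c$ in this class, $N_\zeta(\lambda,\mu)$ is a positive multiple of $\lambda(c)\overline{\mu(c)}$. This is congruent to $\lambda(1)\mu(1)$ modulo the prime $1-\zeta$ of $\Z[\zeta]$ above $p$, and so it is non-zero.
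\end{proof}

\subsection{Essential hyperplanes}\label{sec:essential}

\begin{paran}\label{kz}
We use the following results of Ginzburg--Guay--Opdam--Rouquier \cite[2.19, 3.3 and 5.14]{GGOR03}, applied to $(W,V^*)$. For $t\neq0$ the category $\mathcal O$ of $\rH_{t,k}$ is a highest weight category with standard objects $\Delta_{t,k}(\lambda)$, and corresponding standard and costandard objects have the same composition factors. Moreover, there are a sign $t_0=\pm1$ and roots of unity $\xi_{\Omega,j}$, whose values depend on conventions and will not matter, with the following property. Let $\sH(k)$ be the Hecke algebra over $\C$ with relations
\[
\prod_j\bigl(\sigma_H-\xi_{\Omega,j}\exp(2\pi\sqrt{-1}\,k_{\Omega,j})\bigr)=0 .
\]
Then the category of finite-dimensional $\sH(k)$-modules is a Serre quotient of the category $\mathcal O$ of $\rH_{t_0,k}$. In particular, if all $\Delta_{t_0,k}(\lambda)$ are simple, then $\mathcal O$ is semisimple by BGG reciprocity, and so is $\sH(k)$.
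\end{paran}

\begin{prop}\label{essential}
For any $W$, if $k^\sharp\in\RouEx$, then $k\in\CMEx\cap\EuEx$.
\end{prop}

\begin{proof}
Let $\Psi(M)$, with $M=\prod\bq_{\Omega,j}^{n_{\Omega,j}}$, be a factor of a Schur element as in \ref{hecke}, and put $\ell(k)=\sum n_{\Omega,j}k^\sharp_{\Omega,j}$. We must show that $\Ker\ell\subseteq\CMEx\cap\EuEx$.

Choose roots of unity $\eta_{\Omega,j}$ with $\zeta_{e_\Omega}^j\eta_{\Omega,j}^\nu=\xi_{\Omega,-j}$. The specialization
\[
\bq_{\Omega,j}\mapsto\eta_{\Omega,j}\exp(2\pi\sqrt{-1}\,k^\sharp_{\Omega,j}/\nu)
\]
turns $\sH$ into $\sH(k)$, and it sends $M$ to a constant multiple of $\exp(2\pi\sqrt{-1}\,\ell(k)/\nu)$. So it annihilates $\Psi(M)$ for all $k$ in some affine hyperplane $A=\{\ell=b\}$. For $k\in A$ the algebra $\sH(k)$ is not semisimple, and by \ref{kz} some $\Delta_{t_0,k}(\lambda)$ has a proper non-zero submodule. This submodule is graded, because it is stable under $\eu_k$. Its lowest part has degree $m\geq1$ and is killed by $V^*$.

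Let $Y_{\lambda,\mu,m}$ be the set of all $(t,k)$ for which $\Delta_{t,k}(\lambda)$ contains, in degree $m$, a copy of $\mu$ killed by $V^*$. The action of $V^*$ on $\rS^mV\otimes\lambda$ is linear in $(t,k)$, so this set is a Zariski closed cone. We have just seen that these countably many sets cover $\{t_0\}\times A$. A complex affine space is not a countable union of proper closed subsets. Hence one $Y_{\lambda,\mu,m}$ contains $\{t_0\}\times A$, and being a closed cone it also contains $\{0\}\times\Ker\ell$.

For $k\in\Ker\ell$ there is thus a non-zero map $\Delta_{0,k}(\mu)\to\Delta_{0,k}(\lambda)$. By Lemma \ref{ext}, $\lambda$ and $\mu$ lie in one Calogero--Moser $k$-family, hence in one Euler $k$-family. But \eqref{singular} gives $a_\mu-a_\lambda=t_0m\neq0$ on $A$. So they lie in different generic Euler families, hence in different generic Calogero--Moser families.
\end{proof}

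\section{Results}

The following two theorems contain the assertions about families and parameters made in \cite[Theorems 3.2 and 3.3]{Thi14}. The first of those theorems also records which exceptional groups pass the fake degree test. That test plays no role here, and we do not repeat it.

\begin{mdframed}
\begin{thm}\label{main1}
Let $W$ be of rank two or one of $G_{23},G_{24},G_{25},G_{26}$. Then
\[
\CM_k=\Eu_k\quad\text{for all }k\notin\EuEx .
\]
Hence the generic Calogero--Moser families are the generic Euler families, and $\CMEx\subseteq\EuEx$. For the groups \eqref{nine} these families are as in Table \ref{families}.
\end{thm}
\end{mdframed}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|}\hline
$W$&Families&Character degrees in the non-singleton families\\\hline\hline
$G_4$&7&none\\
$G_5$&19&$(3,3,3)$\\
$G_6$&11&$(2,2)$ three times\\
$G_8$&15&$(4,4)$\\
$G_{10}$&37&$(3,3,3)$ four times, $(4,4)$ three times\\
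$G_{23}$&7&$(3,3)$ twice, $(4,4)$\\
$G_{24}$&7&$(3,3,6)$ twice, $(8,8)$\\
$G_{25}$&22&$(3,9,9)$\\
$G_{26}$&43&$(8,8)$ three times, $(9,9)$ twice\\\hline
\end{tabular}
\caption{Generic Calogero--Moser families.}\label{families}
\end{table}

\begin{mdframed}
\begin{thm}\label{main2}
Let $W$ be one of the groups \eqref{nine}.
\begin{enumerate}
\item[(a)] The special parameter conjecture holds at every $k\in\CMGen$, and $\CMGen\supseteq\EuGen$.
\item[(b)] The generic parameter conjecture holds if and only if $W\neq G_{25}$.
\item[(c)] The set $\EuEx$ is $\sharp$-stable and contains both $\RouEx$ and $\CMEx$.
\end{enumerate}
\end{thm}
\end{mdframed}

\begin{proof}[Proof of Theorem \ref{main2}, given Theorem \ref{main1}]
By Lemma \ref{twist} and Theorem \ref{main1}, the generic Rouquier families refine the generic Calogero--Moser families. The two partitions are therefore equal exactly when they have the same number of parts. Comparing Table \ref{families} with \ref{data} gives (b).

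If $k\in\CMGen$, then $k^\sharp\notin\RouEx$ by Proposition \ref{essential}. So both the Calogero--Moser $k$-families and the Rouquier $k^\sharp$-families are the generic ones. Together with $\CMEx\subseteq\EuEx$ this gives (a).

Finally, $\EuEx$ is $\sharp$-stable by \ref{euler} and contains $\RouEx^\sharp$ by Proposition \ref{essential}. This gives (c).
\end{proof}

\begin{remark}
The deduction of (a) in the arXiv version of \cite{Thi14} treats the generic Rouquier families as unions of Rouquier $k^\sharp$-families. This is justified once $k^\sharp$ is known to avoid the essential hyperplanes, which Proposition \ref{essential} ensures on all of $\CMGen$.
\end{remark}

It remains to prove Theorem \ref{main1}. By \ref{euler} it is enough to list the generic Euler families of the groups \eqref{nine} and to show, for each group in the theorem, that every generic Euler family lies within one Calogero--Moser $k$-family for all $k$.

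\subsection{The groups of rank two}

\begin{paran}
Let $\dim V=2$, and let $\lambda,\mu$ lie in the same generic Euler family. The only elements of $W$ with a non-zero fixed vector are the identity and the reflections. So \eqref{generic} gives
\[
N_1(\lambda,\mu)=\lambda(1)\mu(1)\Bigl(2+\sum_s\Bigl|\frac{\lambda(s)}{\lambda(1)}\Bigr|^2\Bigr)>0,
\]
and Theorem \ref{linkage} applies.\qed
\end{paran}

\begin{paran}
We now count the families for the five groups of rank two in \eqref{nine}. The quotient of $W$ by its center is $\mathfrak A_4$ for $G_4,G_5,G_6$ and $\mathfrak S_4$ for $G_8,G_{10}$. Together with the scalars, $W$ generates the same group as the binary tetrahedral or binary octahedral group does. Hence the irreducible characters of $W$ are the twists by linear characters of
\[
1,\ V,\ \rS^2V\qquad\text{or of}\qquad 1,\ V,\ U,\ \rS^2V,\ \rS^3V,
\]
respectively, where $U$ is the character of degree two of $\mathfrak S_4$. A reflection with eigenvalues $1,\eps$ has eigenvalues $1,\eps,\dots,\eps^n$ on $\rS^nV$. This gives the profiles in Table \ref{profiles}. In each column no profile is proportional to a shift of another. So the generic Euler families are counted by the distinct shifts, whose numbers are given in brackets.

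\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|l|l|}\hline
&$G_4$&$G_5$&$G_6$&$G_8$&$G_{10}$\\
$(e_\Omega)$&3&3;\,3&2;\,3&4&3;\,4\\\hline\hline
$1$&100 [3]&100;\,100 [9]&10;\,100 [6]&1000 [4]&100;\,1000 [12]\\
$V$&110 [3]&110;\,110 [9]&11;\,110 [3]&1100 [4]&110;\,1100 [12]\\
$U$&&&&1010 [2]&011;\,1010 [6]\\
$\rS^2V$&111 [1]&111;\,111 [1]&21;\,111 [2]&1110 [4]&111;\,1110 [4]\\
$\rS^3V$&&&&1111 [1]&211;\,1111 [3]\\\hline
Total&7&19&11&15&37\\\hline
\end{tabular}
\caption{Profiles and their numbers of cyclic shifts.}\label{profiles}
\end{table}

The size of a family is the number of distinct twists divided by the number of shifts. There are $\prod_\Omega e_\Omega$ linear characters, and one that fixes an irreducible character is trivial on the center. It follows that twisting is free, except that $\rS^2V$ has a stabilizer of order three in the tetrahedral case, and $U$ and $\rS^3V$ have stabilizers of order two in the octahedral case. This gives the first five rows of Table \ref{families}.\qed
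\end{paran}

\subsection{$G_{25}$}\label{sec:g25}

\begin{paran}
We have $G_{25}=E\rtimes G_4$, where $E$ is extraspecial of order $27$ and acts irreducibly on $V$, and $G_4\cong\SL_2(\F_3)$ is a parabolic subgroup. The quotient by the center is the affine group $\F_3^2\rtimes\SL_2(\F_3)$ (see \cite[Chapter 8]{LT09}). Let $s\in G_4$ be a reflection with $\eps_s=\zeta_3$, and let $r$ be the central involution of $G_4$. Every reflection is conjugate to $s$ or $s^{-1}$.

The irreducible characters of $G_4$ are, up to powers of $\det$, the trivial character, a rational character $\rho_2$ of degree two, and a character $\rho_3$ of degree three which is fixed by $\det$. Inflate all seven to $G_{25}$. By Clifford theory their products with $1$, $V$ and $\bar V$ are $21$ distinct irreducible characters. The doubly transitive action on $\F_3^2$ gives a character $\theta$ of degree eight, with $\theta(s)=3-1$ and $\theta(r)=1-1$. Its three twists by powers of $\det$ complete the list, since $24(1+9+9)+3\cdot64=648$. With $v=(2+\zeta_3)/3$ we obtain Table \ref{g25}.

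\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|ccccccc|ccc|}\hline
$\lambda$&$1$&$\rho_2$&$V$&$V\rho_2$&$\bar V$&$\bar V\rho_2$&$\theta$&$\rho_3$&$V\rho_3$&$\bar V\rho_3$\\\hline
$\lambda(s)/\lambda(1)$&$1$&$-\frac12$&$v$&$-\frac v2$&$\bar v$&$-\frac{\bar v}2$&$\frac14$&$0$&$0$&$0$\\
$\lambda(r)/\lambda(1)$&$1$&$-1$&$-\frac13$&$\frac13$&$-\frac13$&$\frac13$&$0$&$1$&$-\frac13$&$-\frac13$\\\hline
\end{tabular}
\caption{The irreducible characters of $G_{25}$ up to powers of $\det$.}\label{g25}
\end{table}

Twisting by $\det$ multiplies $\lambda(s)$ by $\zeta_3$ and fixes $\lambda(r)$. Since $v^3=\sqrt{-3}/9$, the seven non-zero values of $\lambda(s)/\lambda(1)$ in the table have distinct cubes. So there are $21$ singleton generic Euler families and one further family,
\[
\{\rho_3,\ V\rho_3,\ \bar V\rho_3\}=\{\phi_{3,6},\ \phi_{9,5},\ \phi_{9,7}\}.
\]
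As $T_1(\lambda,\mu)$ is the multiplicity of $\mu$ in $V\otimes\lambda$, we have $T_1(\rho_3,V\rho_3)=T_1(\bar V\rho_3,\rho_3)=1$. Theorem \ref{linkage} links all three characters.\qed
\end{paran}

\subsection{$G_{26}$}

\begin{paran}
We have $G_{26}=G_{25}\times\{\pm1\}$, with invariant degrees $6,12,18$. The classes of reflections are represented by $s$, $s^{-1}$ and $-r$. Write $\lambda^\pm$ for the extension of a character $\lambda$ of $G_{25}$ on which $-1$ acts by $\pm1$, so that $\lambda^\pm(-r)=\pm\lambda(r)$. By Table \ref{g25}, the non-singleton generic Euler families among the $48$ characters are the five pairs
\[
\{(\det\nolimits^j\theta)^+,(\det\nolimits^j\theta)^-\}\quad(j=0,1,2),\qquad
\{(\bar V\rho_3)^\epsilon,(V\rho_3)^\epsilon\}\quad(\epsilon=\pm).
\]
The first three are linked by Corollary \ref{regular} with $p^a=9$. For the last two, the summand of $T_2$ is invariant under $w\mapsto-w$. Taking inner products over $G_{25}$ we get
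\[
T_2=\bigl\langle(\rS^2V-\textstyle\bigwedge^2V)\rho_3,\ V\cdot V\rho_3\bigr\rangle
=\|\rS^2V\cdot\rho_3\|^2-\|\textstyle\bigwedge^2V\cdot\rho_3\|^2 .
\]
This is positive, because $\bigwedge^2V\cdot\rho_3=\det\cdot\bar V\rho_3$ is irreducible, whereas $\rS^2V\cdot\rho_3$ has degree $18$ and is reducible. Theorem \ref{linkage} applies.\qed
\end{paran}

\subsection{$G_{23}$ and $G_{24}$}

\begin{paran}
These groups are $\mathfrak A_5\times\{\pm1\}$ and $\mathrm{PSL}_2(\F_7)\times\{\pm1\}$, with invariant degrees $2,6,10$ and $4,6,14$. The reflections are the elements $-r$, where $r$ runs over the single class of involutions of the simple factor. The character tables of the two simple groups give
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc|cccccc}
&\multicolumn{5}{c|}{\mathfrak A_5}&\multicolumn{6}{c}{\mathrm{PSL}_2(\F_7)}\\\hline
\lambda(1)&1&3&3&4&5&1&3&3&6&7&8\\
\lambda(r)/\lambda(1)&1&-\frac13&-\frac13&0&\frac15&1&-\frac13&-\frac13&\frac13&-\frac17&0
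\end{array}
\]
Again $\lambda^\pm(-r)=\pm\lambda(r)$. So each group has seven generic Euler families, and the non-singleton ones belong to the values $\pm\frac13$ and $0$. Their degrees are those in Table \ref{families}. They are prime to $5$ for $G_{23}$ and prime to $7$ for $G_{24}$, so Corollary \ref{regular} applies with $p^a=5$ and $p^a=7$. This completes the proof of Theorem \ref{main1}.\qed
\end{paran}

\section{Conclusions}

\begin{paran}
According to \cite{ChlGAP}, the only non-singleton generic Rouquier family of $G_{25}$ is $\{\phi_{9,5},\phi_{9,7}\}$. The argument in \S\ref{sec:g25} shows why the Calogero--Moser family is larger. If a character $\lambda$ of any reflection group vanishes on all reflections, then so does $V\otimes\lambda$. If this product is irreducible, the case $m=1$ of Theorem \ref{linkage} puts it in the family of $\lambda$ for every parameter. The character $\phi_{3,6}$ has both properties.

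Theorem \ref{main1} does not extend to all groups. As noted in \cite[\S4]{Thi14}, the partitions $(3,3)$ and $(4,1,1)$ label characters of $\mathfrak S_6$ that lie in one generic Euler family but in different generic Calogero--Moser families. For this pair all the sums $T_m$ must vanish.
\end{paran}

\begin{question}
Two problems remain open to us.
\begin{enumerate}
\item[(a)] Join $\lambda$ and $\mu$ by an edge if $a_\lambda(k)=a_\mu(k)$ and $T_m(\lambda,\mu)\neq0$ for some $m$. Each connected component lies in one Calogero--Moser $k$-family. Are the components always equal to the families?
\item[(b)] Is there a similar criterion for Rouquier families, from which the numbers in \ref{data} could be obtained by hand?
\end{enumerate}
\end{question}

\end{document}
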